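# Naked (2,2) singularities in gravity with the Weyl cubic correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric vacuum solutions of the Einstein–Hilbert action with quadratic and Weyl cubic corrections. Earlier work found, to finite order, a singular (2,2) power series solution and asked whether it can describe a naked singularity. We prove that it can. With non-tachyonic quadratic terms and a cubic term of either sign, asymptotically flat (2,2) solutions without horizon exist for every mass. With the cubic term alone and positive coupling, every asymptotically flat solution of small positive mass is of this type. We also classify the integer Frobenius indices at the origin for all couplings. This reveals a convergent (1,3) family that had been reported not to exist.

## 1 Introduction and summary of results.

As an effective theory, General Relativity is the first term of an expansion in curvature. One-loop divergences bring in quadratic operators, and two-loop divergences bring in the cube of the Weyl tensor [1]. This leads to

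$$
I=\gamma\int d^4x\sqrt{-g}\,\Big\{R-\Lambda+\beta R^2-\tfrac32\alpha\,W^2+18\mu\,W^3\Big\},\qquad \mu\neq0, \tag{1.1}
$$

with the conventions of Appendix A. We treat its equations of motion (EoMs) as exact. Static, spherically symmetric solutions

$$
ds^2=-B\,dt^2+A\,dr^2+r^2d\Omega^2
$$

are sorted into $(s,t)$ families by the expansions

$$
A=r^s(a_s+a_{s+1}r+\cdots),\qquad B=b_tr^t(1+b_{t+1}r+\cdots),\qquad s,t\in\mathbb Z,\quad a_sb_t>0. \tag{1.2}
$$

Quadratic gravity has a $(2,2)$ family [2], and numerical integration connects it to flat infinity without a horizon [3, 4, 5]. Velasco-Aja and Anero [6], and with Álvarez [7], added the cubic term. Working to finite order and for small indices, they kept only $(0,0)$ and $(2,2)$. Whether the latter contains naked singularities was left open in [6].

Giacchini and Kolář [8] later showed that only $(0,0)$ survives for generic six-derivative couplings, a class that does not contain (1.1). For $\alpha=\beta=0$ and $\mu>0$, Daas, Laporte and Saueressig [9] integrated the EoMs numerically at large mass and reported horizons. Del Porro, Platania and Silveravalle [10] report a numerical threshold mass for a horizon to be present. Naked singularities of the full action were seen numerically in [11].

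We know of no published existence proof for an asymptotically flat $(2,2)$ vacuum solution. The closest rigorous result we know is the computer-assisted construction of a black hole in Einstein–Weyl gravity [12].

After deriving the EoMs in Section 2, we prove three results.

- **Section 3.** The indices that occur are exactly $(0,0)$, $(2,2)$ and, when $\beta=0$, $(1,3)$. The generic $(2,2)$ series and all $(1,3)$ series converge, and we count their parameters.
- **Section 4.** For $\Lambda=0$ and $\alpha,\beta>0$, there are $(2,2)$ naked singularities of every mass, for either sign of $\mu$.
- **Section 5.** For $\Lambda=\alpha=\beta=0$ and $\mu>0$, every asymptotically flat solution of small positive mass is a $(2,2)$ naked singularity.

## 2 Equations of Motion.

### 2.1 Symmetric Criticality.

We use the conformal-to-Kundt gauge of [13], where the $(2,2)$ singularity of quadratic gravity was identified with a simple zero of the conformal factor:

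$$
ds^2=r(x)^2\Big[-H(x)\,dt^2+\frac{dx^2}{H(x)}+d\Sigma_k^2\Big].
$$

Here $d\Sigma_k^2$ has constant curvature $k$, and $k=1$ unless stated otherwise. Primes denote $d/dx$, so $B=r^2H$ and $A=r^2/(Hr'^2)$. The remaining gauge freedom is $x\to cx+c'$, $H\to c^2H$, $t\to t/c$.

With $y:=(H''-2k)/r^2$, the curvature scalars are

$$
W^2=\tfrac13y^2,\qquad W^3=-\tfrac1{18}y^3,\qquad R=-y-6(Hr')'/r^3 .
$$

Define

$$
\psi=ry,\qquad \chi=(1+2\beta R)\,r,\qquad S=\alpha r\psi+3\mu\psi^2,\qquad U=r\chi+S .
$$

The symmetries may be imposed in the action [14]. For $\beta\ne0$ we treat $\chi$ as an auxiliary field and write $w=H''-2k$, which gives

$$
L=-r\chi w+6Hr'\chi'-\frac{r^2(\chi-r)^2}{4\beta}-\Lambda r^4-\frac\alpha2w^2-\mu\frac{w^3}{r^2}.
$$

The definition of $\psi$ and the Euler–Lagrange equations read

$$
H''=2k+r\psi,\qquad U''=6r'\chi', \tag{2.1}
$$

$$
\begin{aligned}
6(Hr')'&=-r^2\psi-\frac{r^2(\chi-r)}{2\beta},\\
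6(H\chi')'&=2\mu\psi^3-r\chi\psi+\frac{r(\chi-r)(2r-\chi)}{2\beta}-4\Lambda r^3 .
\end{aligned} \tag{2.2}
$$

For $\beta=0$ we have $\chi=r$, and (2.2) is replaced by

$$
6(Hr')'=\mu\psi^3-r^2\psi-2\Lambda r^3. \tag{2.3}
$$

Varying a lapse in $dx$ shows that the conserved energy of $L$ must vanish:

$$
E:=U'H'+6Hr'\chi'-2kU-r^4\mathcal V=0,\qquad \mathcal V:=\tfrac\alpha2y^2+2\mu y^3-\beta R^2-\Lambda . \tag{2.4}
$$

For $\alpha=\beta=\Lambda=0$ these equations agree with eq. (8) of [9].

The system (2.1)–(2.3) is regular at $r=0$. It is an analytic ODE system for $(r,\chi,H,U)$ wherever $H\neq0$ and $\partial S/\partial\psi=\alpha r+6\mu\psi\ne0$.

### 2.2 Two identities.

Combining the two equations (2.2), or using (2.3), gives the trace equation

$$
6\beta\,\Box R=R-2\Lambda+\mu y^3,\qquad \Box R=r^{-4}(Hr^2R')'. \tag{2.5}
$$

The EoMs also give

$$
\begin{aligned}
3(HS')'&=6kU+3r^4\mathcal V+r^2\chi\psi+2r^4(\beta R^2+\Lambda)-\mu r\psi^3-6Hr'\chi',\\
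(H'U)'&=4kU+r^4\mathcal V+r\psi U-6Hr'\chi' .
\end{aligned}
$$

Subtracting, we obtain

$$
J'=kU,\qquad 2J:=3HS'-H'U. \tag{2.6}
$$

### 2.3 Asymptotic flatness and naked singularities.

**Definition.** A solution is *asymptotically flat with mass $M$* if, as $r\to\infty$,

$$
A^{-1},\,B=1-\frac{2M}r+o(r^{-1}),\qquad y=-\frac{12M}{r^3}+o(r^{-3}),\qquad \frac{dy}{dr}=o(r^{-3/2}).
$$

A *nondegenerate $(2,2)$ point* is a point where $r=0$, $r'\ne0$, $H\ne0$ and $\psi\neq0$. A *$(2,2)$ naked singularity* is an asymptotically flat solution that continues inward, with $r>0$ and $H>0$, up to such a point.

At that point $W^2=\psi^2/(3r^2)$ diverges. The metric $ds^2/r^2$ stays regular, with $H>0$. The singularity is therefore timelike, and radial light rays leave it and reach infinity without crossing a horizon.

## 3 Power series solutions at $r=0$.

**Theorem 1.** *Let $\mu\neq0$, with $\Lambda,\alpha,\beta$ arbitrary.*

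1. *Formal solutions (1.2) exist exactly for $(s,t)=(0,0)$, for $(2,2)$, and, if $\beta=0$, for $(1,3)$.*
2. *Every $(2,2)$ series has $y=O(1/r)$. Those with $\lim ry\neq0$ converge. They have five parameters if $\beta\ne0$ and three if $\beta=0$, and form an open set in the space of all solutions.*
3. *The $(1,3)$ series converge and have one parameter.*

Parameters are counted modulo the rescaling of time.

### 3.1 Necessary conditions for $(s,t)$ families.

Let $\operatorname{ord}$ denote the leading exponent in $r$, and put

$$
j=\operatorname{ord}y,\qquad n=\operatorname{ord}R,\qquad \nu=\tfrac12(s+t-2).
$$

We have $d/dx=\pm r^2(AB)^{-1/2}d/dr$. Hence $\operatorname{ord}u'\ge\operatorname{ord}u-\nu$, with equality exactly when $\operatorname{ord}u\neq0$. Likewise $\operatorname{ord}u''=\operatorname{ord}u-2\nu$ unless $\operatorname{ord}u\in\{0,\nu\}$. Direct substitution gives

$$
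\begin{aligned}
r^2y+2&=\frac{(t-2)(t-2-s)}{2a_s}\,r^{-s}+O(r^{1-s}),\\
r^2(y+R)&=-\frac{3(t-s)}{a_s}\,r^{-s}+O(r^{1-s}),\\
\Box r^n&=\frac{n(2n+2+t-s)}{2a_s}\,r^{n-s-2}+O(r^{n-s-1}).
\end{aligned} \tag{3.1}
$$

**Case $s<0$.** Here $j=n=-2$. The term $\mu y^3$ in (2.5) has order $-6$, and nothing can cancel it.

**Case $s=0$.** Here $n\ge-2$, so (2.5) gives $3j\ge-4$. Thus $j\geq-1$ and $(t-2)^2=4a_0$. If $t\ne0$, then $n=-2$, and (2.5) requires $3j=-2$ when $\beta=0$ and $3j=-4$ when $\beta\ne0$. Both are impossible, so $t=0$.

**Case $s>0$.** Here $\operatorname{ord}\Box R\ge-2s-4$. If $(t-2)(t-2-s)\neq0$, then $y^3$ has order $-3s-6$ and cannot be cancelled. So $t=2$ or $t=s+2$, and consequently $j>-s-2$ and $\nu>0$.

Suppose $(s,t)\ne(2,2)$. Then $t\neq s$, so $n=-s-2$. There are two subcases.

- **$\beta\ne0$.** Since $2n+2+t-s=t-2-3s\ne0$, equation (2.5) gives $3j=-2s-4$. Then $\operatorname{ord}S=-(4s+2)/3$, which is below $\operatorname{ord}(r\chi)=-s$. Hence $\operatorname{ord}U''<-s-2\nu\le\operatorname{ord}(r'\chi')$, contradicting (2.1).

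- **$\beta=0$.** Now $3j=-s-2$, so $\operatorname{ord}U=(2-2s)/3\le0$. Since $U''=6r'^2$ has order $2-2\nu$, we need $\operatorname{ord}U\in\{0,\nu\}$. This forces $s=1$, and leaves $(1,2)$ and $(1,3)$. For $(1,2)$ we have $\nu=\frac12$ and $j=-1$. Then $2U$ has order $0$ while all other terms of (2.4) have order at least $1$, which is impossible.

The $(0,0)$ family contains the maximally symmetric solution. It remains to construct the other two.

### 3.2 The $(2,2)$ family.

Here $\nu=1$, so series in $r$ are series in $x$. By (3.1), $j,n\ge-3$.

If $j\le-2$, then $U''$ has order $2j\le-4$, while $r'\chi'$ has order at least $-3$. Hence $j\ge-1$. If $\beta\neq0$ and $n\le-2$, then $\Box R$ has order $n-4\le-6$, contradicting (2.5).

So $r,\chi,H,\psi$ are formal power series in $x$. If $\psi\ne0$ at $r=0$, they solve an analytic initial value problem, and therefore converge.

Conversely, choose data at $r=0$ with $r',H,\psi\neq0$ and

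$$
U'H'+6Hr'\chi'=6\mu\psi^2,
$$

which is (2.4) at that point. They define a convergent $(2,2)$ solution.

For $\beta\ne0$ the data are $(r',\chi,\chi',H,H',\psi,U')$. The constraint and the gauge scaling leave five parameters. For $\beta=0$ the data $\chi,\chi'$ are absent, leaving three. A transversal zero of $r$ persists under small changes of initial data, so these solutions form an open set.

### 3.3 The $(1,3)$ family.

Let $\beta=0$, and fix $\psi_0\neq0$ and $h_1\neq0$. Put $U_0=3\mu\psi_0^2$ and $\eta_0=\mu\psi_0^3/(6h_1)$. For $\eta$ holomorphic on $|x|<\delta$, with $\sup|\eta-\eta_0|\le1$, define in turn

$$
r=\int_0^x\eta,\qquad U=U_0+\frac{2U_0}{h_1}x+6\int_0^x\!\!\int_0^{x'}\eta^2,
$$

then $\psi$ as the root of $U=r^2+\alpha r\psi+3\mu\psi^2$ near $\psi_0$, and finally

$$
H=h_1x+\int_0^x\!\!\int_0^{x'}(2+r\psi),\qquad T\eta=\frac1{6H}\int_0^x(\mu\psi^3-r^2\psi-2\Lambda r^3).
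$$

In the supremum norm, $T\eta=\eta_0+O(\delta)$ and $T$ has Lipschitz constant $O(\delta)$. For small $\delta$ it has a fixed point, which solves (2.1) and (2.3). The constant $E$ vanishes at $x=0$ by the choice of $U'(0)$. Since $r\simeq\eta_0x$ and $H\simeq h_1x$, we find

$$
A=\frac{6}{\mu\psi_0^3}\,r+O(r^2),\qquad B\propto r^3+O(r^4).
$$

By Section 3.1, every formal $(1,3)$ solution has $\nu=1$ and $j=-1$, so it is a formal fixed point of $T$. Such a fixed point is unique, because $T$ raises the order of a difference. The gauge freedom fixes $h_1$, and the only parameter is $\psi_0$. This proves Theorem 1. ∎

These solutions are static near $r=0$ when $\mu\psi_0>0$. Their singularity is null, since $\int dx/H$ diverges.

| Couplings | Families | Nondegenerate $(2,2)$ | $(1,3)$ |
|---|---|---|---|
| $\beta\neq0$ | $(0,0),\ (2,2)$ | 5 parameters | absent |
| $\beta=0$ | $(0,0),\ (2,2),\ (1,3)$ | 3 parameters | 1 parameter |

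The second row corrects [6, 7], where $(1,3)$ was discarded and five $(2,2)$ parameters were counted at low order.

## 4 Solutions for the complete action, $\alpha,\beta>0$.

**Theorem 2.** *Let $\Lambda=0$, $\alpha,\beta>0$ and $\mu\ne0$. For every $M\in\mathbb R$ there is a two-parameter family of distinct $(2,2)$ naked singularities of mass $M$.*

The idea is to make the Yukawa modes nonlinear at a very large radius. There the spheres are almost flat, and the planar problem can be controlled.

### 4.1 A formal solution at infinity.

Put $v=1/r$ and $\Phi=1+2\beta R$. Equations (2.1), (2.4) and (2.5) become

$$
\begin{gathered}
HU'=4M+\int(2U+r^4\mathcal V)\,dx,\qquad y=v^2(H''-2),\\
R=6\beta\Box R-\mu y^3,\qquad 2\Phi v''=v\Phi''+2v'\Phi'+v^3S'' .
\end{gathered} \tag{4.1}
$$

We solve them in formal series, with $v\in x+x^4\mathbb R[[x]]$ and $y,R\in x^3\mathbb R[[x]]$. The integrand then has no $1/x$ term, and we take the antiderivative without constant term.

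Given $(v,y,R)$, use the four equations in order to compute $H$, a new $y$, a new $R$ and a new $v$. This map preserves the stated spaces. Changing $(v/x,y,R)$ at order $x^N$ changes $H$, and the new $(v/x,y,R)$, only at order $x^{N+2}$. So there is a unique fixed point, and it has

$$
H=x^2-2Mx^3+O(x^5),\qquad y=-12Mx^3+O(x^5).
$$

It solves all the EoMs. Indeed, let $\mathcal E_r,\mathcal E_\chi$ be the Euler–Lagrange expressions of $L$. The trace equation says $\mathcal E_r=\Phi\mathcal E_\chi$. The identity $E'=0$ and the $H$ equation give $r'\mathcal E_r+\chi'\mathcal E_\chi=0$. Since $\Phi r'+\chi'\ne0$, both expressions vanish.

### 4.2 Exact solutions at infinity.

Let a dot denote the derivative in outward proper distance, $d\ell=-r\,dx/\sqrt H$. Put $\sigma=\sqrt k/r$, $p=\dot r/r$, $q=\dot H/(2H)$ and $u=U/r^2=\Phi+\alpha y+3\mu y^2$. The equations (2.1) and (2.2) become

$$
\begin{gathered}
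\dot\sigma=-p\sigma,\qquad \dot p=-\tfrac16(y+R)-2p^2-pq,\qquad \dot q=\tfrac12y+\sigma^2-q^2-pq,\\
6\beta\big[\ddot R+(3p+q)\dot R\big]=R+\mu y^3,\\
\ddot u+(5p-q)\dot u+2(\dot p+3p^2-pq)u=6p(\dot\Phi+p\Phi).
\end{gathered}
$$

This is a system $\dot X=F(X)$ for $X=(\sigma,p,q,R,\dot R,y,\dot y)$, analytic near $X=0$. The conserved energy is $E=r^4e(X)$, with $e$ a polynomial and $e(0)=0$.

The linearisation $\mathsf A=DF(0)$ contains the equations $\ddot R=R/(6\beta)$ and $\ddot y=y/(3\alpha)$. It is diagonalisable, with eigenvalues

$$
0,\ 0,\ 0,\ \pm(6\beta)^{-1/2},\ \pm(3\alpha)^{-1/2}.
$$

Let $P$ be the spectral projection on its two-dimensional stable subspace.

Fix a large integer $N$. Truncating the formal solution gives a curve $X_0(\ell)$ for which $\dot X_0-F(X_0)$ and $e(X_0)$ are $O(\ell^{-N-2})$. For large $\ell$ we have $|X_0|\le C/\ell$, with $C$ independent of $N$.

We look for $X=X_0(\ell_0+\tau)+D(\tau)$, $\tau\ge0$, by the Lyapunov–Perron method. For $\xi$ in the stable subspace, consider

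$$
D(\tau)=e^{\mathsf A\tau}\xi+\int_0^\tau e^{\mathsf A(\tau-\tau')}P\,\mathcal N\,d\tau'-\int_\tau^\infty e^{\mathsf A(\tau-\tau')}(1-P)\,\mathcal N\,d\tau', \tag{4.2}
$$

where $\mathcal N=F(X_0+D)-\dot X_0-\mathsf AD$. Use the norm $\|D\|=\sup(1+\tau)^N|D(\tau)|$.

The first kernel decays exponentially and the second is bounded. Also $|\partial_D\mathcal N|\le C/(\ell_0+\tau)+C|D|$. On the ball $\|D\|\le\delta$, the right side of (4.2) therefore has Lipschitz constant at most

$$
C/N+C_N\big(\ell_0^{-1}+\delta\big).
$$

Its value at $D=0$ has norm at most $C_N(|\xi|+\ell_0^{-1})$. Choose $N$ large, then $\delta$ small, then $|\xi|$ small and $\ell_0$ large. We obtain a contraction with constant $\frac12$, and a solution $X(\tau;\xi,\ell_0)$.

Since $e(X)=O(\tau^{-N})$ and $r\sim\tau$, the constant $E$ is zero. The solution is asymptotically flat with mass $M$. It has no horizon on $\tau\geq0$, because $H\propto\exp\int2q$. At fixed $\ell_0$, different $\xi$ give different geometries, since $PD(0)=\xi$ and the asymptotics of $r$ fixes the origin of $\tau$.

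With $X_0=0$, equation (4.2) gives the exponentially decaying solutions $X_\infty(\tau;\xi)$, which fill the local stable manifold [15]. At $D=X_\infty$, the two versions of $\mathcal N$ differ by $O(\ell_0^{-1}(1+\tau)^{-N-1})$. Hence

$$
X(0;\xi,\ell_0)\longrightarrow X_\infty(0;\xi)\qquad(\ell_0\to\infty). \tag{4.3}
$$

### 4.3 Planar solutions.

On the stable manifold $\sigma=0$, so its orbits solve the EoMs with $k=0$. Normalise $r=H=1$ and $x=0$ at $\tau=0$. As $x\to-\infty$, $r$ and $H$ tend to positive constants. The conserved quantities $E$ and $J$ vanish in this limit, so

$$
3HS'=H'U,\qquad H''=r\psi. \tag{4.4}
$$

The manifold is tangent to the stable subspace, so we can use $R(0)$ and $y(0)$ as coordinates on it. For $x\le0$,

$$
(SH')'=\frac{UH'^2}{3H}+r^4y^2(\alpha+3\mu y)\ge0,
$$

and $SH'\to0$ at $-\infty$. Thus $y(0)=0$ implies $y\equiv0$ and $H\equiv1$. If $y(0)\ne0$, then $H'(0)$ and $S(0)$ both have the sign of $y(0)$.

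**The wall $y(0)=0$.** Fix a small $R(0)>0$. This solution is conformally flat, a spacelike analogue of the flat cosmologies of $R+R^2$ gravity [16]. It obeys

$$
6r''=-r^3R,\qquad 6\beta(r^2R')'=r^4R,\qquad 6r'\chi'=-\beta r^4R^2 .
$$

The second equation shows that $r^2RR'$ increases from its limit $0$ at $-\infty$. So $R>0$ as long as $r>0$. Then $r''<0$, $r'<0$ and $\chi'\ge0$.

By (2.2), $6\chi''\le r^3/(8\beta)$, so $\chi$ stays positive and cannot blow up at finite $x$. The concave decreasing function $r$ therefore reaches zero at a finite $x_*$, with $r'(x_*)<0$ and $\chi(x_*)>0$.

**Removing the degeneracy.** The wall has $\psi=0$. Keep $R(0)$ fixed and take $y(0)$ small, with the sign of $\mu$. While $r>0$ and $\mu S>0$,

$$
\psi=\frac{2S}{\alpha r+\sqrt{\alpha^2r^2+12\mu S}},\qquad |r\psi|\le\frac{|S|}\alpha,\qquad |\psi|^2\le\frac{|S|}{3|\mu|}. \tag{4.5}
$$

On bounded sets with $H\geq\frac12$, equation (4.4) gives $|S'|+|H''|\le C(|S|+|H'|)$. The $\psi$ terms in (2.2) are $O(|S|)$.

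By Gronwall's inequality, as $y(0)\to0$ the solution stays arbitrarily close to the wall, for as long as $r>0$ and $\mu S>0$. In particular $\chi>0$ and $H>0$ there.

The condition $\mu S>0$ cannot fail. Indeed, $H''$ has the sign of $S$, so $H'$ keeps that sign. Since $U=r\chi+S\ge-|S|$, equation (4.4) gives

$$
|S|'=\frac{|H'|\,U}{3H}\ge-\frac{|H'|}{3H}\,|S| .
$$

So $|S|$ stays bounded away from zero. The solution reaches $r=0$ near $x_*$, with $r'<0$, $H>0$ and $3\mu\psi^2=S\neq0$. This is a nondegenerate $(2,2)$ point.

### 4.4 Return to spherical symmetry.

Let $\xi_*$ label the planar solution just found. From $x=0$ up to and including its endpoint, we have $H>0$ and

$$
(\alpha r+6\mu\psi)^2=\alpha^2r^2+12\mu S>0 .
$$

The system (2.1)–(2.2) is therefore analytic near this compact arc, with $k$ as a parameter.

Normalise the solution $X(\tau;\xi,\ell_0)$ by $r=H=1$ at $\tau=0$. It then solves the same system with $k=\sigma(0)^2>0$, and is spherical with areal radius $r/\sqrt k$.

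By (4.3), for $\ell_0$ large and $\xi$ near $\xi_*$, both $k$ and the initial data are close to the planar ones. By continuous dependence, the solution reaches a nondegenerate $(2,2)$ point with $H>0$ throughout. This proves Theorem 2. ∎

## 5 Solutions for the two-loop action, $\alpha=\beta=0$.

**Theorem 3.** *Let $\Lambda=\alpha=\beta=0$ and $\mu>0$. There is a pure number $c_*>0$ with the following property. If $0<M<c_*\mu^{1/4}$, asymptotically flat solutions of mass $M$ exist, and every one of them is a $(2,2)$ naked singularity. In particular, there is no static, spherically symmetric black hole of such a mass.*

Put $\varphi=-\psi$ and $K=-Hr'$. Then $S=3\mu\varphi^2$ and $U=r^2+S$, and the EoMs are

$$
\begin{gathered}
H''=2-r\varphi,\qquad U''=6r'^2,\qquad 6K'=\varphi(\mu\varphi^2-r^2),\\
U'H'+6Hr'^2=2U-2\mu r\varphi^3 .
\end{gathered} \tag{5.1}
$$

The coordinate $x$ increases inward.

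### 5.1 A criterion for reaching the singularity.

**Lemma.** *Suppose that $r,H,K,\varphi>0$, $U'\ge0$ and $\mu\varphi^2>r^2$ at some point $\bar x$. Then the solution continues, with $r,H>0$, to a nondegenerate $(2,2)$ point.*

*Proof.* Let $[\bar x,x_*)$ be the maximal interval of existence with $r,H>0$. While $K>0$, $r$ decreases and $U$ increases, so $S$ increases. Hence $K'$ stays above a positive constant, and these properties hold on the whole interval. Also

$$
\int_{\bar x}^{x_*}\frac KH\,dx\le r(\bar x). \tag{5.2}
$$

Since $K$ grows at least linearly and $H''\le2$, this forces $x_*<\infty$.

By (2.6), $S'>0$ gives $H'\ge-2J/U$. As $U$ increases, $J\le J(\bar x)+(x-\bar x)U$. So $H'$ is bounded below, and it is bounded above because $H''\le2$. Thus $H$ is Lipschitz, and $H(x_*)=0$ would contradict (5.2).

The equations $3HS'=H'U+2J$ and $J'=U$ are now linear in $(S,J)$, with bounded coefficients and sources. So $S$, $J$, $K$ and $U'$ are bounded, and the solution extends through $x_*$. By maximality $r(x_*)=0$, and there $r'<0$ and $\varphi>0$. ∎

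### 5.2 Uniform bounds at large radius.

Choose the unit of length so that $3\mu M=1$. In these units

$$
M=\varepsilon:=(M^4/3\mu)^{1/5},\qquad 3\mu=1/\varepsilon .
$$

Use $\varrho=\sqrt U$ as coordinate, with $\vartheta=\varrho\,d/d\varrho$. Define $g,Q,Y,m,\Delta$ by

$$
\begin{gathered}
g=\frac{H\varrho'^2}{\varrho^2},\qquad \varepsilon Q=\frac S{\varrho^2},\qquad \varepsilon Y=\frac{3HS'\varrho'}{\varrho^3},\\
\mathcal J:=\frac{J\varrho'}{\varrho^3}=1-\frac{3\varepsilon m}\varrho,\qquad 1+\varepsilon\Delta=\frac{r'^2}{\varrho'^2}.
\end{gathered}
$$

From (5.1) and (2.6) we have

$$
\varrho\varrho''=(2+3\varepsilon\Delta)\varrho'^2,\qquad \frac{H'\varrho'}{\varrho}=\varepsilon Y-2\mathcal J,\qquad \Big(\frac{3HS'}U\Big)'=4-r\varphi-4\mathcal J .
$$

These give

$$
\begin{aligned}
\vartheta Q&=\frac Y{3g}-2Q,\qquad\qquad \frac{dm}{d\varrho}=-\mathcal J\Delta,\\
\vartheta Y&=\frac{12m}\varrho-\varrho^2\sqrt{Q(1-\varepsilon Q)}+(1+3\varepsilon\Delta)Y,
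\end{aligned} \tag{5.3}
$$

together with $\vartheta g=\varepsilon Y-2\mathcal J+(2+6\varepsilon\Delta)g$. The relation $r^2=\varrho^2-S$ and the constraint determine $\Delta$ and $g$:

$$
\begin{aligned}
(1-\varepsilon Q)\Delta&=Q-\frac Y{3g}+\frac{\varepsilon Y^2}{36g^2},\\
g(1+\varepsilon\Delta)&=1-\frac{2\varepsilon m}\varrho-\frac{\varepsilon Y}3-\frac{\varepsilon^2}9\varrho^2Q^{3/2}\sqrt{1-\varepsilon Q}.
\end{aligned} \tag{5.4}
$$

Conversely, data for (5.3) define data for (5.1) that satisfy the constraint, so the two systems are equivalent where $U'\neq0$. For $Q>0$, the system (5.3)–(5.4) is regular at $\varepsilon=0$.

Set

$$
\zeta=\varrho^3\sqrt Q,\qquad V=\varrho^{7/2}Y+12g\zeta^2\varrho^{-5/2},
$$

and consider the box $|\zeta-12|,|V|,|m-1|\le\frac12$. In it, uniformly for $0\le\varepsilon\le1$ and large $\varrho$, we have $Y,\Delta=O(\varrho^{-7/2})$ and $g-1,\ \vartheta g=O(\varrho^{-1})$. The system becomes

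$$
\vartheta\zeta=\frac{\varrho^{5/2}V}{6g\zeta},\qquad
\vartheta V=\tfrac{17}2V+\varrho^{5/2}(12m-\zeta)+O(\varrho^{-5/2}),\qquad
\vartheta m=O(\varrho^{-5/2}).
$$

By these relations and (5.4), asymptotic flatness with mass $M$ is equivalent to $(\zeta,V,m)\to(12,0,1)$. Define

$$
\mathcal H=\frac{V^2}{12g}+\frac13(\zeta-12m)^2(\zeta+6m).
$$

In its derivative the terms of order $\varrho^{5/2}$ cancel, leaving

$$
\vartheta\mathcal H=\Big(\tfrac{17}{12}+O(\varrho^{-1})\Big)\frac{V^2}g+O(\varrho^{-5/2})\ge-C\varrho^{-5/2}.
$$

Consider a solution that equals $(12,0,1)$ at some $\bar\varrho$, or tends to it at infinity. Integrating inward gives

$$
|\zeta-12|+|V|+|m-1|\le C\varrho^{-5/4}\qquad(\varrho\ge\varrho_0). \tag{5.5}
$$

Here $\varrho_0$ is chosen so large that this bound keeps the solution inside the box. Neither $C$ nor $\varrho_0$ depends on $\varepsilon$ or $\bar\varrho$.

Letting $\bar\varrho\to\infty$ along a subsequence proves that asymptotically flat solutions exist. All of them obey (5.5).

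### 5.3 The limit $\varepsilon=0$.

Suppose Theorem 3 were false. Then there would be asymptotically flat solutions with $\varepsilon\to0$, none of them a $(2,2)$ naked singularity. By (5.5), a subsequence converges to a solution of (5.3) with $\varepsilon=0$, which also obeys (5.5).

For this limit $g=\mathcal J=1$ and $\Delta=-\vartheta Q-Q$. Hence $m=1+\varrho Q$ and

$$
(\vartheta^2+\vartheta-6)Q=\frac4\varrho-\frac13\varrho^2\sqrt Q .
$$

With $x=1/\varrho$ and $Q=x^3f(x)$, this reads

$$
(x^6f')'=4x^2-\tfrac13\sqrt{xf}. \tag{5.6}
$$

The function

$$
\mathcal F=\tfrac12x^{11/2}f'^2+\tfrac29f^{3/2}-4x^{3/2}f
$$

tends to $0$ as $x\to0$, by (5.5). It satisfies

$$
\mathcal F'=-\tfrac{13}4x^{9/2}f'^2-6x^{1/2}f<0 .
$$

So $\mathcal F$ is negative and decreasing. It follows that $f$ cannot reach zero and that $f<324x^3$. The solution thus exists for all $x>0$.

Integrating (5.6) gives $f'\le\frac43x^{-3}$, so $f$ is bounded. Integrating again with this bound gives $f'=\frac43x^{-3}+O(x^{-9/2})$, which is eventually positive. Therefore

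$$
f\to c,\qquad (xf)'\to c\qquad(x\to\infty),\qquad\text{with } c>0. \tag{5.7}
$$

### 5.4 Matching.

For $\varepsilon>0$, fix the gauge by $x=x_0:=1/\varrho_0$ and $\varrho'=-\varrho^2$ at $\varrho_0$. Write

$$
H=x^2+\varepsilon\hat H,\quad K=1+\varepsilon\hat K,\quad r=\frac1x+\varepsilon\hat r,\quad U=\frac1{x^2}+\varepsilon\hat U,\quad \varphi=\varepsilon\eta .
$$

By (5.4), the hatted data at $x_0$ converge along our subsequence. Equations (5.1) become

$$
\begin{gathered}
\hat H''=-r\eta,\qquad 6\hat K'=\tfrac\varepsilon3\eta^3-r^2\eta,\qquad \hat r'=\frac{\hat H-x^2\hat K}{x^2H},\\
\hat U''=-\frac{12\hat r'}{x^2}+6\varepsilon\hat r'^2,\qquad \eta^2=\hat U-\frac{2\hat r}x-\varepsilon\hat r^2 .
\end{gathered} \tag{5.8}
$$

Both (5.3) and (5.8) are regular at $\varepsilon=0$. So on each fixed interval $[x_0,x_1]$ the hatted variables converge, and $\eta^2=S/\varepsilon\to xf>0$ together with its first derivative.

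Fix $\lambda$ with $\lambda^3>48/c$, and put $\bar x=\lambda\varepsilon^{-1/3}$. Take $\Gamma\geq1$. Consider $x\le\bar x$, as long as

$$
0<\eta^2\le\Gamma x,\qquad H\ge x^2/2,\qquad 0<r\le2/x .
$$

Since $\varepsilon\bar x^{5/2}\to0$, successive integration of (5.8) gives, for small $\varepsilon$,

$$
|\hat H|\le C\sqrt\Gamma\,x^{3/2},\qquad |\hat K|+|\hat r|+x^2|\hat r'|+x^4|\hat U''|\le C\sqrt\Gamma,\qquad \eta^2\le C\sqrt\Gamma\,x,
$$

with $C$ independent of $\Gamma$. Fix $\Gamma>C^2$. Since $\varepsilon\bar x\to0$, the assumed bounds on $H$ and $r$, and the upper bound on $\eta$, are all strictly improved for small $\varepsilon$. Also $K>0$.

Only $\eta>0$ remains to be checked. The bounds above give, for $x\ge x_1$,

$$
(\eta^2)'(x)=(\eta^2)'(x_1)+O(x_1^{-2}),\qquad \hat U'(x)=(\eta^2)'(x_1)+O(x_1^{-2}).
$$

Use (5.7) to choose $x_1$ large, and then take $\varepsilon$ small. Both left sides are then at least $c/2$. So $\eta$ stays positive up to $\bar x$, and $\eta^2(\bar x)\ge c\bar x/4$. At $\bar x$ we obtain

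$$
U'\ge\varepsilon\Big(\frac c2-\frac2{\lambda^3}\Big)>0,\qquad
\mu\varphi^2=\frac{\varepsilon\eta^2}3\ge\frac{c\lambda^3}{12\bar x^2}>\frac4{\bar x^2}\ge r^2 .
$$

The Lemma now shows that the solution is a $(2,2)$ naked singularity. This contradiction proves Theorem 3. ∎

## 6 Conclusions.

The $(2,2)$ series of [6] converge in the nondegenerate case, and their family contains asymptotically flat naked singularities. In the complete non-tachyonic theory these occur at every mass. In the two-loop theory with $\mu>0$, they are the only asymptotically flat solutions of small positive mass.

The solutions of Theorem 2 depart from Schwarzschild far outside $r=2|M|$, so they do not mimic black holes. In both constructions the curvature exceeds the scale set by the couplings, and operators omitted from (1.1) could change the interior.

Several questions remain open here:

- The proof gives no numerical value for $c_*$. It says nothing about larger masses, where [9, 10] report horizons.
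- We have not studied the convergence of the $(0,0)$ series, or of the degenerate $(2,2)$ series with $\lim ry=0$.
- We do not know whether a $(1,3)$ solution can be asymptotically flat.
- Stability and formation by collapse are not addressed, so these static solutions do not by themselves violate cosmic censorship.

## A Definitions, notation and conventions.

The signature is $(-,+,+,+)$, and $M$ is measured in units of length. For the Weyl tensor,

$$
W^2=W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma},\qquad W^3=W_{\mu\nu}{}^{\rho\sigma}W_{\rho\sigma}{}^{\kappa\lambda}W_{\kappa\lambda}{}^{\mu\nu}.
$$

Up to the Gauss–Bonnet term and the change of signature, (1.1) is the action of [6]. Our $(\Lambda,\beta,\alpha,\mu)$ equal $(\Lambda,\beta,\frac23\alpha,-\frac1{18}\omega\kappa^2)/\gamma$ in the notation of that paper. The coupling $\tilde\lambda$ of [9] is $18\mu$.
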